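\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\ft}{\mathfrak t}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Map}{\operatorname{Map}}

\title{Chern Correspondence for All Compact Lie $n$-Groups}
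\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tellez-Dominguez extended the Chern correspondence to principal 2-bundles whose structure 2-group is a central extension of a compact connected Lie group by the classifying stack of a torus. We remove every restriction on the structure group except compactness. For all $n$, each compact Lie $n$-group has a unique complexification. Holomorphic principal bundles for it, with holomorphic connective structure, are described by unitary connections and real $(k,k)$-forms that solve explicit equations. For $n\geq4$ these equations can contain new nonlinear terms. We also determine exactly which groups have a correspondence without residual gauge symmetries.
\end{abstract}

\maketitle
\setlength{\parskip}{5pt}
\setlength{\parindent}{0pt}

\section{Introduction}

Let $K$ be a compact Lie group and $P$ a $K$-bundle over a complex manifold. The Chern correspondence \cite{Singer} identifies holomorphic structures on the complexification of $P$ with connections on $P$ whose curvature has type $(1,1)$. It turns questions about holomorphic bundles into questions of gauge theory. String theory and M-theory involve gauge fields of higher degree, modelled by connections on bundles for Lie $n$-groups, and one would like the same tool for these.

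The most general result that we know is due to Tellez-Dominguez \cite{TD}, whose thesis \cite{TDthesis} goes on to study the associated moduli spaces. It concerns central extensions $BT\to\cK\to K$ with $K$ compact and connected and $T$ a torus. Holomorphic structures with holomorphic connective structure on the complexification of a $\cK$-bundle then correspond to connections, enhanced by a real $(1,1)$-form $\omega$, such that $F_A^{0,2}=0$ and $H=d^c\omega$.

In this article we treat all \emph{compact Lie $n$-groups}. These are the smooth group stacks $\cK$ whose homotopy sheaves
\[
K=\pi_0\cK,\qquad T_j=\pi_{j-1}\cK\quad(2\leq j\leq n)
\]
are compact Lie groups and whose higher homotopy sheaves vanish. We assume neither connectedness nor centrality, and the Postnikov invariants are arbitrary. Our first result (see Theorem \ref{th:cx}) extends \cite[Theorem 1.1]{TD}. Its uniqueness statement needs no connective structure.

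\begin{theorem}
Every compact Lie $n$-group $\cK$ has a complexification $\cG$, unique up to equivalence. Every reductive complex Lie $n$-group arises in this way.
\end{theorem}

A connection on a $\cK$-bundle has a curvature $(F_A,H_2,\dots,H_n)$. Here $H_j$ is a $(j+1)$-form with values in the Lie algebra $\ft_j$ of $T_j$, and it satisfies a Bianchi identity $dH_j=c_j(F_A,H_2,\dots,H_{j-1})$. A \emph{connective structure} retains, at stage $j$, the local connection forms of degree at most $j/2$. An \emph{enhanced connection} is a connection together with a real $\ft_j$-valued form $\omega_j$ of type $(j/2,j/2)$ for each even $j$; we put $\omega_j=0$ for odd $j$. The relevant equations are
\begin{equation}\label{eq:intro}
F_A^{0,2}=0,\qquad (H_j-i\,d\omega_j+R_j)^{a,b}=0\quad\text{for all }a<b.
\end{equation}
The term $R_j$ is a polynomial in $F_A$ and the forms $H_l,\omega_l,d\omega_l$ with $l<j$, given by the recursion \eqref{eq:flow}. Our main result is the following (see Theorems \ref{th:chern} and \ref{th:stage}, Corollary \ref{cor:metric} and Proposition \ref{prop:rigid} for precise statements).

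\begin{theorem}\label{th:intro}
Let $\cK$ be a compact Lie $n$-group and $X$ a complex manifold.
\begin{enumerate}
\item Let $\cP$ be a smooth $\cK$-bundle with connective structure over $X$. The $\infty$-groupoid of holomorphic structures with holomorphic connective structure on its complexification is equivalent to the $\infty$-groupoid formed by the enhanced connections on $\cP$ that solve \eqref{eq:intro} and by the families of solutions over simplices.
\item Every holomorphic $\cG$-bundle with holomorphic connective structure admits a Hermitian metric. Each metric determines a unique solution of \eqref{eq:intro}, and every solution arises in this way.
\item The families in (1) are constant for every $X$ if and only if $T_j$ is finite for all $j\geq3$.
\end{enumerate}
\end{theorem}

By part (3), the correspondence of \cite{TD} keeps its original form for all compact Lie 2-groups, but that form is false already for the 3-group $B^2U(1)$. Parts (1) and (2) are what replaces it. The metrics in (2) are defined recursively along the Postnikov tower, since a reduction of the bundle with connective structure no longer determines the Chern connection.

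We prove the correspondence for every admissible truncation of the connective structure. This includes holomorphic bundles with no connective structure. For even $j$, the truncation at degree $j/2$ is forced: a shorter one loses uniqueness of the Chern connection, and a longer one need not exist (Section \ref{sec:sharp}). For $n\leq3$, and for the Fivebrane 6-group, equations \eqref{eq:intro} say that the curvatures of even degree have type $(k,k)$ and that the others are $H_j=d^c\omega_j$. Example \ref{ex:nonlinear} shows that further terms are unavoidable for $n=4$.

Besides \cite{TD}, the closest earlier results are those for gerbes \cite{Chat,Gualt} and string algebroids \cite{GRT}. For the abelian groups $B^{n-1}\C^*$, holomorphic bundles are classified by Deligne cohomology \cite{Gajer}, which is compared with differential characters in \cite{HL,Hao}. The types of our forms $\omega_j$ are those in Burgos' complex for real Deligne cohomology \cite{Burgos}. Holomorphic gerbes on reductive groups go back to \cite{Bry,Upm}, and Lemma \ref{lem:vanishing} iterates the averaging argument that underlies the classification in \cite{ScPr}. The notion of connection that we use is essentially that of differential non-abelian cohomology \cite{FSS}, which combines \cite{HS} with Sullivan's theory \cite{Sul}. Its holomorphic version is a non-abelian form of the construction of Hopkins and Quick \cite{HQ}. For other recent theories of smooth higher connections, see \cite{BMNS,Wal}.

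Section \ref{sec:back} fixes our conventions on stacks and Lie $n$-groups, and Section \ref{sec:cx} constructs complexifications. Connective structures and connections are defined in Section \ref{sec:conn}. Section \ref{sec:chern} contains the Chern correspondence, its sharpness and examples. Appendix \ref{ap} collects the facts on polynomial forms that we use.

\section{Background on stacks and Lie $n$-groups}\label{sec:back}

\subsection{Torsors and shapes}\label{sec:torsors}

A smooth (resp.\ holomorphic) \emph{stack} is a sheaf of $\infty$-groupoids on the site of smooth (resp.\ complex) manifolds. Fibres and fibre products are homotopy ones unless called strict. For a complex of sheaves $C$, the stack $B^mC$ has $\pi_iB^mC(M)=H^{m-i}(M,C)$, and $H^m(\cX,C)=\pi_0\Map(\cX,B^mC)$. A Lie group or vector space $T$ stands for the sheaf that it represents, and $T^\delta$ is the constant sheaf.

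Our stacks lie over $B\Gamma$ for a finite group $\Gamma$, so they are quotients $\cX=\widetilde\cX/\!/\Gamma$. Coefficients carry an action of $\Gamma$, and cohomology, forms, torsors and fibres are twisted by it. In other words, we work $\Gamma$-equivariantly on $\widetilde\cX$. We use three standard facts.
\begin{enumerate}
\item For a group stack $\mathcal A$, an $\mathcal A$-torsor $\mathcal Y\to\cX$ is an action of $\mathcal A$ on $\mathcal Y$ with quotient $\cX$. Equivalently, it is the fibre of a map $\cX\to B\mathcal A$ \cite{NSS}.
\item For $j\geq2$, a $j$-gerbe with band $T$ is the same as a $B^jT$-torsor. A map of $j$-gerbes is equivariant along the map that it induces on bands \cite[\S7.2.2]{Lurie}.
\item A space $Y$ defines the constant stack $M\mapsto\Map(M,Y)$. This functor has a left adjoint $\cX\mapsto|\cX|$, the \emph{shape}, which sends a manifold to its homotopy type (see \cite{BNV}). Hence $\cX$ and $|\cX|$ have the same cohomology with constant coefficients.
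\end{enumerate}

Forgetting complex structures extends to a colimit-preserving functor $\cX\mapsto\cX_\sm$ from holomorphic to smooth stacks, left adjoint to restriction, and $|\cX_\sm|=|\cX|$. This functor and the shape preserve finite products, because they do so on manifolds and products distribute over colimits. By (1), they therefore send $\mathcal A$-torsors to torsors for $\mathcal A_\sm$ and $|\mathcal A|$. In particular, a torsor for a constant group stack is the pullback of its shape.

\subsection{Lie $n$-groups}

\begin{definition}
A \emph{compact Lie $n$-group} is an $(n-1)$-truncated smooth group stack whose homotopy sheaves are compact Lie groups. A \emph{reductive complex Lie $n$-group} is an $(n-1)$-truncated holomorphic group stack whose homotopy sheaves are complexifications of compact Lie groups. A \emph{principal bundle} is a map to the classifying stack.
\end{definition}

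For a compact Lie $n$-group $\cK$, we use the notation $K$, $T_j$, $\ft_j$ of the introduction. Let $K_0$ be the identity component of $K$, and put $\Gamma=K/K_0$ and $G=K^\C$. The group $K$ acts on the abelian group $T_j$ through $\Gamma$, because $K_0$ fixes the dense subgroup of torsion points. The Postnikov tower
\[
B\cK=B\cK_n\to\dots\to B\cK_2\to B\cK_1=BK
\]
thus consists of $B^jT_j$-torsors $B\cK_j\to B\cK_{j-1}$. Similarly, a reductive complex Lie $n$-group has a tower of $B^jT_j^\C$-torsors, and $\Gamma$ preserves the unique maximal compact subgroup $T_j\subset T_j^\C$.

Let $\Lambda_j$ be the complex $\exp:\ft_j^\delta\to T_j^\delta$ in degrees $0$ and $1$. Its cohomology groups are the lattice $\ker\exp$ and the finite group $\pi_0T_j$. There are exact triangles
\begin{equation}\label{eq:exp}
\Lambda_j\to\ft_j\to T_j,\qquad \Lambda_j\to\ft_j^\C\to T_j^\C,
\end{equation}
the second on both sites. Since $\ft_j$ is contractible, $|B^jT_j|=|B^jT_j^\C|=B^{j+1}\Lambda_j$. We put $Y_j=|B\cK_j|$ and $Y=Y_n$. Then $Y_j\to Y_{j-1}$ is a $B^{j+1}\Lambda_j$-torsor, with a class
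\[
\kappa_j\in H^{j+2}(Y_{j-1},\Lambda_j).
\]
The covers $\widetilde Y_j$ are simply connected and of finite type.

\section{Complexification of compact Lie $n$-groups}\label{sec:cx}

\begin{definition}
A \emph{complexification} of $\cK$ is a reductive complex Lie $n$-group $\cG$ with a homomorphism $\cK\to\cG_\sm$ that induces the complexification map on each homotopy sheaf.
\end{definition}

\begin{lemma}\label{lem:vanishing}
Let $\mathcal H$ be a compact (resp.\ reductive complex) Lie $n$-group, and $W$ a finite-dimensional real (resp.\ complex) representation of $\Gamma$. Then $H^i(B\mathcal H,W)=0$ for $i>0$.
\end{lemma}
\begin{proof}
We treat the holomorphic case. In the smooth case, partitions of unity replace Cartan's Theorem B.

Let $M$ be a ball. The manifolds $M\times G^r$ are Stein, so $H^*(M\times BG,W)$ is computed by the complex of $G$-equivariant holomorphic maps $f:M\times G^{r+1}\to W$. The map
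\[
(x,g_1,\dots,g_r)\mapsto\int_Kf(x,k,g_1,\dots,g_r)\,dk
\]
is holomorphic and $K$-equivariant, hence $G$-equivariant. This operation contracts the complex in positive degrees, which proves the case $n=1$.

Apply the same argument to $T^\C$ acting trivially on $W$, for any compact abelian $T$. It shows that $H^*(M,W)\to H^*(M\times B^jT^\C,W)$ is an isomorphism for $j=1$. This follows for all $j$ by induction, since $B^jT^\C$ is the colimit of the simplicial stack $[r]\mapsto B^{j-1}((T^\C)^r)$. Each map $\pi:B\mathcal H_j\to B\mathcal H_{j-1}$ is locally a projection $M\times B^jT_j^\C\to M$. Hence $R\pi_*W=W$, and the result follows from the case $n=1$.
\end{proof}

\begin{theorem}\label{th:cx}
Every compact Lie $n$-group $\cK$ has a complexification, unique up to an equivalence compatible with the maps from $\cK$. Every reductive complex Lie $n$-group is a complexification.
\end{theorem}
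\begin{proof}
We use induction along the Postnikov tower, the case of Lie groups being classical. Let $\cG_{j-1}$ be a complexification of $\cK_{j-1}$. The maps $K\to G$ and $T_l\to T_l^\C$ are homotopy equivalences, so $Y_{j-1}\simeq|B\cG_{j-1}|$. For $i\geq1$, Lemma \ref{lem:vanishing} and \eqref{eq:exp} identify each group in
\[
H^i(B\cK_{j-1},T_j)\xrightarrow{\ a_i\ }H^i(B\cK_{j-1},T_j^\C)\xleftarrow{\ b_i\ }H^i(B\cG_{j-1},T_j^\C)
\]
with $H^{i+1}(Y_{j-1},\Lambda_j)$, compatibly with the arrows. So $a_i$ and $b_i$ are bijective.

A complexification of $\cK_j$ extending $\cG_{j-1}$ consists of two pieces of data. The first is a holomorphic $B^jT_j^\C$-torsor over $B\cG_{j-1}$. The second is an isomorphism between its restriction to $B\cK_{j-1}$ and the torsor induced by $B\cK_j$, which also supplies the base point. The torsor exists and is unique because $b_{j+1}$ is bijective. Two choices of isomorphism differ by a holomorphic automorphism because $b_j$ is surjective.

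Conversely, let $\cG_j$ be given. Since $a_{j+1}$ is surjective, the restriction of $B\cG_j$ to $B\cK_{j-1}$ is induced by a $B^jT_j$-torsor. We take this torsor as $B\cK_j$.
\end{proof}

\section{Principal $n$-bundles and connections}\label{sec:conn}

From now on we fix $\cK$ and its complexification $\cG$.

\subsection{Curvature data}

Let $\cM_1=(S\mathfrak k^*)^{K_0}$, with $\mathfrak k^*$ in degree $2$ and zero differential. We consider commutative differential graded algebras (cdgas) $\cM_j$ obtained from $\cM_{j-1}$ by freely adjoining $\ft_j^*$ in degree $j+1$. The differential on the new generators is given by a cocycle
\[
c_j\in(\cM_{j-1}^{j+2}\otimes\ft_j)^\Gamma,
\]
to be chosen in Proposition \ref{prop:model}.

\begin{definition}
A \emph{level} is a sequence of integers $p=(p_2,\dots,p_n)$ with $0\leq p_j\leq j$. Give weight $r$ to $(S^r\mathfrak k^*)^{K_0}$ and weight $p_j$ to $\ft_j^*$. The level is \emph{admissible} if each $c_j$ is a sum of monomials of weight at least $p_j$.
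\end{definition}

The constant levels $0$ and $1$ are always admissible. So is the \emph{middle level}
\[
\mu_j=\lfloor j/2\rfloor+1.
\]
Indeed, at this level the weight of each generator is at least half its degree, so each monomial of $c_j$ has weight at least $(j+2)/2$. The connective structures of the introduction are those of level $\mu$.

We work in three parallel settings.
\begin{itemize}
\item[($\R$)] $P\to M$ is a smooth $K$-bundle, $\Omega$ denotes real forms, $F^r\Omega=\Omega^{\geq r}$, and all connections are allowed.
\item[($\C$)] $P\to M$ is a smooth $G$-bundle, $\Omega$ denotes complex forms, $F^r\Omega=\Omega^{\geq r}$, and all connections are allowed.
\item[(hol)] $P\to M$ is a holomorphic $G$-bundle, $\Omega$ denotes smooth complex forms, $F^r\Omega=\bigoplus_{a\geq r}\Omega^{a,b}$, and the allowed connections are those of type $(1,0)$.
\end{itemize}
In each setting allowed connections exist, and their differences and curvatures lie in $F^1$. Let $\Omega_k$ be the algebra of polynomial forms on the $k$-simplex, with barycentric coordinates $t_a$. For allowed connections $A_0,\dots,A_k$, the curvature of $\mathbf A=\sum t_aA_a$ then lies in $F^1\Omega(M,\operatorname{ad}P)\otimes\Omega_k$.

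\begin{definition}
Let $p$ be admissible. A $k$-simplex of the simplicial set $\MC^p(P)$ consists of allowed connections $A_0,\dots,A_k$ and elements
\[
H_j\in\big(F^{p_j}\Omega(M,\ft_j)\otimes\Omega_k\big)^{j+1},\qquad dH_j=c_j(F_{\mathbf A},H_2,\dots,H_{j-1}).
\]
Here $d$ is the total differential and $2\leq j\leq n$. We let $\MC^p(M)$ be the homotopy colimit of $\MC^p(P)$ over the groupoid of bundles $P$. A subscript $\R$, $\C$ or $\hol$ indicates the setting. A subscript $j$ means that we stop at $H_j$.
\end{definition}

\begin{lemma}\label{lem:MC}
The $\MC^p_j(P)$ are Kan complexes and the $\MC^p_j$ are stacks. The stack $\MC_1^p$ is $BK$, $BG_\sm$ or $BG$, according to the setting. For $j\geq2$, $\MC_j^p$ is the fibre of
\[
c_j:\MC_{j-1}^p\to B^{j+2}F^{p_j}\Omega(\ft_j).
\]
\end{lemma}
\begin{proof}
The simplicial set of tuples in a nonempty set is a contractible Kan complex, which gives the case $j=1$. Put $S=F^{p_j}\Omega(M,\ft_j)$. By admissibility, evaluation of $c_j$ maps $\MC^p_{j-1}(P)$ to the simplicial set $Z^{j+2}(S)$ of Appendix \ref{ap}. By definition, $\MC_j^p(P)$ is the strict pullback along this map of $d:(S\otimes\Omega_\bullet)^{j+1}\to Z^{j+2}(S)$. The latter is a Kan fibration with contractible total space (Lemma \ref{lem:linear}). Since the sheaves of forms are fine, the same lemma identifies $Z^{j+2}(S)$ with the sections of $B^{j+2}F^{p_j}\Omega(\ft_j)$.
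\end{proof}

\subsection{Models}

For $\Bbbk=\R,\C$, put $Y_{\Bbbk,j}=|\MC^0_{\Bbbk,j}|$ and $Y_\Bbbk=Y_{\Bbbk,n}$. By the Poincar\'e lemma, $\MC^0_{\Bbbk,j}\to\MC^0_{\Bbbk,j-1}$ is a torsor for the constant group stack $B^{j+1}(\ft_j\otimes\Bbbk)^\delta$. Hence so is $Y_{\Bbbk,j}\to Y_{\Bbbk,j-1}$, and
\begin{equation}\label{eq:cart}
\MC^0_{\Bbbk,j}\simeq\MC^0_{\Bbbk,j-1}\times_{Y_{\Bbbk,j-1}}Y_{\Bbbk,j}.
\end{equation}

\begin{definition}
A \emph{model} of $\cK$ is a choice of cocycles $c_j$ and maps $\chi_j:Y_j\to Y_{\R,j}$. We require that $\chi_1$ is the identity of $|BK|$, and that $\chi_j$ covers $\chi_{j-1}$ and is equivariant along $B^{j+1}\Lambda_j\to B^{j+1}\ft_j^\delta$.
\end{definition}

The following is Sullivan's construction of relative minimal models \cite{Sul}. We include the argument in the form that we need.

\begin{proposition}\label{prop:model}
Models exist. Up to homotopy of the $\chi_j$, any two are related by successive substitutions $H_j\mapsto H_j+e_j(F,H)$ with $e_j\in(\cM_{j-1}^{j+1}\otimes\ft_j)^\Gamma$.
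\end{proposition}
\begin{proof}
For a smooth stack $\cX$, let $\Omega(\cX)$ be the homotopy limit of the cdgas $\Omega(M)$ over all $M\to\cX$. By de Rham's theorem, this is the real cochain algebra of $|\cX|$. The algebra $\cM_1$ is polynomial, so $\cM_j$ is cofibrant. Thus $\operatorname{Hom}(\cM_j,\Omega(M)\otimes\Omega_\bullet)$ is the derived mapping space from $\cM_j$ to $\Omega(M)$ \cite{BG}. Given a model up to stage $j$, evaluation on curvature data followed by $\chi_j^*$ therefore defines a $\Gamma$-equivariant map
\[
\phi_j:\cM_j\to\Omega(\widetilde Y_j).
\]
We construct the model inductively, and show at the same time that $\phi_j$ is a quasi-isomorphism for every model. For $j=1$ this is the Chern--Weil isomorphism for $K_0$.

Assume that $\phi_{j-1}$ is a quasi-isomorphism. As $\Gamma$ is finite, it induces
\begin{equation}\label{eq:model}
H^*\big((\cM_{j-1}\otimes\ft_j)^\Gamma\big)\cong H^*(Y_{j-1},\ft_j^\delta).
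\end{equation}
Choose $c_j$ representing the image of $\kappa_j$. Then $\chi_{j-1}^*Y_{\R,j}$ is isomorphic to the torsor induced by $Y_j$, and an isomorphism is a choice of $\chi_j$.

The cochain algebra of $B^{j+2}\Lambda_j$ is equivalent to the free algebra $S$ on $\ft_j^*$ in degree $j+2$. The space $\widetilde Y_j$ is the fibre of a map $\widetilde Y_{j-1}\to B^{j+2}\Lambda_j$ of simply connected spaces of finite type. By the Eilenberg--Moore theorem \cite[Theorem 15.3]{FHT}, $\Omega(\widetilde Y_j)\simeq\Omega(\widetilde Y_{j-1})\otimes^{\mathbb L}_S\R$. By construction, $\cM_j\simeq\cM_{j-1}\otimes^{\mathbb L}_S\R$. Since $\chi_j$ is part of a map of fibre sequences, $\phi_j$ is the map induced by $\phi_{j-1}$ on these pushouts. So it is a quasi-isomorphism.

Suppose finally that two models agree below stage $j$. By \eqref{eq:model}, their cocycles differ by some $de_j$, and the corresponding substitution makes them equal. The two maps $\chi_j$ then differ by a class in $H^{j+1}(Y_{j-1},\ft_j^\delta)$. By \eqref{eq:model} again, we remove this class by adding a cocycle to $e_j$.
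\end{proof}

\subsection{Connective structures and connections}

We fix a model. It gives maps $Y\to Y_\R\to Y_\C$. For a space $Z$ with a map to $\MC^0_\Bbbk(M)$, put
\[
\widehat Z=Z\times_{\Map(M,Y_\Bbbk)}\Map(M,Y).
\]

\begin{definition}
For an admissible level $p$, define stacks by
\[
B\cK^{(p)}=\widehat{\MC^p_\R},\qquad B\cG_\sm^{(p)}=\widehat{\MC^p_\C},\qquad B\cG^{(p)}=\widehat{\MC^p_\hol}.
\]
The first two classify smooth bundles with \emph{connective structure of level $p$}. The third classifies holomorphic bundles with \emph{holomorphic connective structure of level $p$}.

In the two smooth settings, replace $\MC^p(P)$ by its set of vertices, which does not depend on $p$. This gives the stack of bundles with \emph{connection} and their \emph{flat isomorphisms}. The \emph{curvature} of a connection is $(F_A,H_2,\dots,H_n)$.
\end{definition}

For $q\leq p$ and a complex manifold $X$, the inclusions of forms give a complexification map $B\cK^{(q)}(X)\to B\cG_\sm^{(q)}(X)$ and a forgetful map $B\cG^{(p)}(X)\to B\cG_\sm^{(q)}(X)$. The next proposition justifies the terminology. For $r\geq1$, let $T_j(r)$ be the Deligne complex
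\[
T_j\xrightarrow{d\log}\Omega^1(\ft_j)\to\dots\to\Omega^{r-1}(\ft_j),
\]
starting in degree $0$. In setting ($\C$) we use $T_j^\C$ and complex forms. In setting (hol) we use $T_j^\C$ and holomorphic forms.

\begin{proposition}\label{prop:layers}
\begin{enumerate}
\item If $p_j\geq1$, stage $j$ of each of the three stacks is a $B^jT_j(p_j)$-torsor over stage $j-1$. For bundles with connection, it is a $B^jT_j(j+1)$-torsor.
\item There are equivalences $B\cK^{(1)}\simeq B\cK$, $B\cG^{(1)}_\sm\simeq B\cG_\sm$ and $B\cG^{(1)}\simeq B\cG$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fibres commute with fibre products. By Lemma \ref{lem:MC} and the definition of a model, stage $j$ is thus the fibre of a map from stage $j-1$ to $B^{j+2}C$, where
\[
C=\Lambda_j\times_{\Omega(\ft_j)}F^{p_j}\Omega(\ft_j)=\operatorname{fib}\big(\Lambda_j\to\Omega(\ft_j)/F^{p_j}\big).
\]
By \eqref{eq:exp}, and the Dolbeault lemma in setting (hol), $C\simeq T_j(p_j)[-1]$. Over a vertex of stage $j-1$, the simplices of stage $j$ with $H_j\in\Omega^{\geq j+1}\otimes\Omega_k$ are exactly the constant ones. So for connections the same argument applies with $j+1$ in place of $p_j$. This proves (1).

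Suppose that $B\cK_{j-1}^{(1)}\simeq B\cK_{j-1}$ over $Y_{j-1}$. Both $B\cK_j^{(1)}$ and $B\cK_j$ are reductions to $B^jT_j$ of the pullback of the torsor $Y_j$. Two such reductions differ by a class in $H^{j+1}(B\cK_{j-1},\ft_j)$, which vanishes by Lemma \ref{lem:vanishing}. So they are equivalent over $Y_j$, and $B\cK^{(1)}\simeq B\cK$ by induction.

By (1), $B\cG^{(1)}$ is the classifying stack of a reductive complex Lie $n$-group. Also by (1), the forgetful map $(B\cG^{(1)})_\sm\to B\cG_\sm^{(1)}$ is an equivalence on each layer, and $B\cK^{(1)}\to B\cG_\sm^{(1)}$ complexifies each layer. The remaining claims follow from the uniqueness in Theorem \ref{th:cx}.
\end{proof}

\begin{remark}
The elements $e_j$ of Proposition \ref{prop:model} have degree $j+1$, so at the middle level their monomials have weight at least $\mu_j$. Hence the stacks of level $\mu$ and the stacks of connections depend only on $\cK$, up to equivalence. We do not attempt to classify connective structures that do not come from a model.
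\end{remark}

\begin{remark}\label{rk:TD}
Let $n=2$ with $K$ and $T_2$ connected. Then $\mu_2=2$ and $c_2=\langle F\wedge F\rangle$ for an invariant pairing. The stack $B\cK^{(\mu)}$ is classified by an element of $H^3(BK,T_2(2))$, that is, by a multiplicative gerbe with connective structure, and $B\cG^{(\mu)}$ by a holomorphic one. A connection is a $K$-connection with a trivialization of its Chern--Simons 2-gerbe. These are the objects studied in \cite{TD}.
\end{remark}

\section{Holomorphic principal $n$-bundles and the Chern correspondence}\label{sec:chern}

Fix a complex manifold $X$ and admissible levels $q\leq p$. In this section $F^r$ always denotes the Hodge filtration, and $d^c=i(\bar\partial-\partial)$. Forms at stage $j$ are forms on $X$ with values in $\ft_j$, and we omit this from the notation.

\subsection{Enhanced connections}

Let $E_j\subset\Omega_\R^{\geq q_j}$ be the graded subspace of forms all of whose components have type $(a,b)$ with $a,b<p_j$. The conjugate of $f\in F^{p_j}$ is $(f+\bar f)-f$. It follows that
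\begin{equation}\label{eq:split}
\Omega_\C^{\geq q_j}=\big(\Omega_\R^{\geq q_j}+F^{p_j}\big)\oplus iE_j.
\end{equation}
In \cite{TD}, the compatible complex connection is obtained by replacing the curving $B$ by $B-i\omega$. In a longer tower, such a change affects every later stage. The next lemma records this effect, using an auxiliary polynomial variable $s$.

\begin{lemma}\label{lem:flow}
Let $(A,\dots,A;H)$ be a $k$-simplex of $\MC_\R^q(P)$, and let $\omega_j\in(E_j\otimes\Omega_k)^j$. There is a unique solution $\mathbf H_j\in\Omega_\C^{\geq q_j}[s,ds]\otimes\Omega_k$ of the equations $d\mathbf H_j=c_j(F_A,\mathbf H)$ which has the form
\[
\mathbf H_j=H_j(s)-i\,ds\wedge\omega_j,\qquad H_j(0)=H_j.
\]
With $\mathsf h(\alpha(s)+ds\wedge\beta(s))=\int_0^s\beta$, it is given recursively by
\begin{equation}\label{eq:flow}
\mathbf H_j=H_j-i\,d(s\omega_j)+\mathsf h\,c_j(F_A,\mathbf H_2,\dots,\mathbf H_{j-1}).
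\end{equation}
\end{lemma}
\begin{proof}
By induction, $c_j(F_A,\mathbf H)$ is closed and restricts to $dH_j$ at $s=0$. It has degree at least $q_j$ along $X$ because $q$ is admissible. Since $d\mathsf h+\mathsf hd=\mathrm{id}-\mathrm{ev}_{s=0}$, formula \eqref{eq:flow} gives a solution. The difference of two solutions is closed, has no $ds$-component and vanishes at $s=0$. So it is zero.
\end{proof}

Let $R_j$ be the value at $s=1$ of the last term of \eqref{eq:flow}. It depends only on the stages below $j$.

\begin{definition}
For a $K$-bundle $P$, a $k$-simplex of $\Ch^{q,p}(P)$ is a triple $(A,H,\omega)$ as in Lemma \ref{lem:flow} such that
\begin{equation}\label{eq:int}
F_A^{0,2}=0,\qquad H_j(1)=H_j-i\,d\omega_j+R_j\in F^{p_j}\otimes\Omega_k\quad(2\leq j\leq n).
\end{equation}
Let $\Ch^{q,p}(X)$ be the homotopy colimit over $P$. It maps to $\MC_\R^q(X)$, and we put $\mathcal C^{q,p}(X)=\widehat{\Ch^{q,p}(X)}$.

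An \emph{enhanced connection} is a connection on a $\cK$-bundle together with $j$-forms $\omega_j\in E_j$. It is \emph{integrable} if \eqref{eq:int} holds with $k=0$. We write $\mathcal I^p(X)$ for the $\infty$-groupoid of $\cK$-bundles with integrable enhanced connection and flat isomorphisms preserving $\omega$.
\end{definition}

Thus $\mathcal I^p(X)$ is obtained by using only the vertices of $\Ch^{q,p}(P)$, and it does not depend on $q$. The $\infty$-groupoid $\mathcal C^{q,p}(X)$ has the same objects, and the families of solutions give it additional morphisms. For $p=\mu$, the integrability equations are \eqref{eq:intro}. For $p=1$, the forms $\omega_j$ of an enhanced connection vanish, and the equations are $F_A^{0,2}=0$ and $H_j^{0,j+1}=0$.

\subsection{The Chern correspondence}

For an integrable enhanced connection, $\mathbf H$ is a path in $\MC^q_\C$ from the unitary curvature to a vertex of $\MC^p_\hol$. It therefore defines a holomorphic structure on the complexified bundle.

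\begin{theorem}\label{th:chern}
For every compact Lie $n$-group and all admissible levels $q\leq p$, this construction defines an equivalence, natural in $X$,
\[
\mathcal C^{q,p}(X)\xrightarrow{\ \simeq\ }B\cK^{(q)}(X)\times_{B\cG_\sm^{(q)}(X)}B\cG^{(p)}(X)
\]
over $B\cK^{(q)}(X)$.
\end{theorem}

Taking fibres over $\cP$, with $q=p=\mu$, gives Theorem \ref{th:intro}(1). The case $q=p=1$ describes holomorphic structures without connective structure.

\begin{proof}
By definition, $B\cG^{(p)}(X)$ is the pullback of $B\cG^{(q)}_\sm(X)$ along $\MC_\hol^p(X)\to\MC_\C^q(X)$. So the target is $\widehat Q$, formed over $Y_\R$, where
\[
Q=\MC_\R^q(X)\times_{\MC_\C^q(X)}\MC_\hol^p(X).
\]
It suffices to prove that $\Ch^{q,p}(X)\to Q$ is an equivalence.

By the classical Chern correspondence, both spaces lie over the groupoid of pairs $(P,A)$ with $F_A^{0,2}=0$. Fix such a pair and give $P^\C$ the holomorphic structure defined by $A$. Let $\Ch_j$ and $Q_j$ be the fibres over $(P,A)$ at stage $j$. We represent $Q_j$ by the strict fibre product
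\[
\MC^q_{\R,j}(P)\times_{\MC^q_{\C,j}(P^\C)}\MC^q_{\C,j}(P^\C)^{\Delta^1}\times_{\MC^q_{\C,j}(P^\C)}\MC^p_{\hol,j}(P^\C).
\]
The map $\Ch_j\to Q_j$ restricts $\mathbf H$ to the simplices of $\Delta^k\times\Delta^1$, with $s$ the coordinate on $\Delta^1$. The space $\Ch_1$ is a point and $Q_1$ is contractible. We proceed by induction on $j$.

Put $S=\Omega_\C^{\geq q_j}$ and $S_\R=\Omega_\R^{\geq q_j}$, and consider
\begin{align*}
C&=\{\alpha(s)+ds\wedge\beta(s)\in S[s,ds]:\ \alpha(0)\in S_\R,\ \alpha(1)\in F^{p_j}\},\\
D&=\{\alpha(s)+ds\wedge\beta(s)\in C:\ \beta\text{ is constant and lies in }iE_j\}.
\end{align*}
Then $C$ is a complex and $D$ is a graded subspace. We claim that
\begin{equation}\label{eq:key}
C=D+dD.
\end{equation}
Given $\gamma=\alpha+ds\wedge\beta\in C$, use \eqref{eq:split} to write $\int_0^1\beta=-b+f+ie$ with $b\in S_\R$, $f\in F^{p_j}$ and $e\in E_j$. Put
\[
g(s)=b+\int_0^s\beta-ise.
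\]
We have $g(0)=b$ and $g(1)=f$, so $g\in D$. The $ds$-component of $\gamma-dg$ is $ie$, so $\gamma-dg\in D$. This proves \eqref{eq:key}.

On a simplex of $\Ch_{j-1}$, the closed form $c_j(F_A,\mathbf H)$ is real at $s=0$. At $s=1$ it lies in $F^{p_j}\otimes\Omega_k$, because $p$ is admissible. So it defines a map $\Ch_{j-1}\to Z^{j+2}(C)$. By Lemma \ref{lem:flow}, an extension of the simplex to $\Ch_j$ is exactly a primitive $\mathbf H_j\in D\otimes\Omega_k$ of this form. Thus the left square below is a strict pullback.
\[
\begin{tikzcd}[column sep=small]
\Ch_j\ar[r]\ar[d]&(D\otimes\Omega_\bullet)^{j+1}\ar[d,"d"]\\
\Ch_{j-1}\ar[r]&Z^{j+2}(C)
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=small]
Q_j\ar[r]\ar[d]&U\ar[d]\\
Q_{j-1}\ar[r]&V
\end{tikzcd}
\]
By \eqref{eq:key} and Lemma \ref{lem:linear}, it is a homotopy pullback whose upper right corner is contractible.

The right square is obtained by applying the path-space construction that defines $Q_j$ to the three pullback squares in the proof of Lemma \ref{lem:MC}. It is therefore a homotopy pullback. The space $U$ is contractible, and $V$ is the space of paths in $Z^{j+2}(S)$ from $Z^{j+2}(S_\R)$ to $Z^{j+2}(F^{p_j})$. Restriction to the simplices of $\Delta^k\times\Delta^1$ maps the left square to the right one.

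It remains to check that $Z^{j+2}(C)\to V$ is an equivalence. This map is a strict base change of
\[
Z^{j+2}(S[s,ds])\to Z^{j+2}(S)^{\Delta^1}
\]
over $Z^{j+2}(S)\times Z^{j+2}(S)$. Both spaces are Kan fibrations over this product, the first by Lemma \ref{lem:linear}(3). Both are equivalent to $Z^{j+2}(S)$ through the constant paths. So the base change is an equivalence. Hence $\Ch_j\to Q_j$ is an equivalence whenever $\Ch_{j-1}\to Q_{j-1}$ is.
\end{proof}

\begin{corollary}\label{cor:exist}
Every holomorphic $\cG$-bundle with holomorphic connective structure of level $p$ is defined by an integrable enhanced connection on some $\cK$-bundle.
\end{corollary}
\begin{proof}
By \eqref{eq:cart}, $B\cK^{(0)}=BK\times_{|BK|}Y$ and $B\cG_\sm^{(0)}=BG_\sm\times_{|BK|}Y$. So Theorem \ref{th:chern} gives $\mathcal C^{0,p}(X)\simeq BK(X)\times_{BG_\sm(X)}B\cG^{(p)}(X)$. Every $G$-bundle has a reduction to $K$, because $G/K$ is contractible.
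\end{proof}

\subsection{Hermitian metrics and uniqueness of the Chern connection}

We now show that, one stage at a time, the correspondence is a bijection of sets. Let $y$ be a smooth $\cK_{j-1}$- or $\cG_{j-1}$-bundle with connection, and let $c$ be the value of $c_j$ on its curvature. For a subcomplex $S\subset\Omega$ containing $c$, define a simplicial set
\[
N(y,S)=\{H\in(S\otimes\Omega_\bullet)^{j+1}:dH=c\}.
\]
Let $\mathrm{Top}(y)$ be the space of lifts to $Y_j$ of the map $X\to Y_{j-1}$ underlying $y$. By \eqref{eq:cart}, the model gives a map $\mathrm{Top}(y)\to N(y,\Omega)$. Put
\[
L(y,S)=N(y,S)\times_{N(y,\Omega)}\mathrm{Top}(y).
\]

Fix an integrable enhanced connection $(y,\omega)$ for $\cK_{j-1}$, and let $y^\omega$ be the complex connection at the end of the path $\mathbf H$. As in Proposition \ref{prop:layers}, four of these spaces have a geometric meaning.
\begin{itemize}
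\item $L(y,\Omega_\R^{\geq j+1})$ consists of the lifts of $y$ to a $\cK_j$-bundle with connection.
\item $L(y,\Omega_\R^{\geq j})$ consists of such lifts without their $j$-form, which we call the \emph{curving}.
\item $L(y^\omega,F^{p_j})$ consists of the holomorphic lifts of $y^\omega$ to $B\cG_j^{(p)}$.
\item $L(y^\omega,F^{p_j}+\Omega_\C^{\geq j})$ consists of smooth complex lifts without curving, whose remaining forms are taken modulo $F^{p_j}$.
\end{itemize}
The path $H+\mathsf h\,c_j(F_A,\mathbf H)$ lifts $\mathbf H$ to stage $j$. So transport along $\mathbf H$ is the map $H\mapsto H+R_j$. It induces a map $\cP_\nabla\mapsto\cP_\nabla^\C$ from the second space to the fourth.

For $\cP_\nabla$ in the second space, let $\mathcal A(\cP_\nabla)$ be the fibre of the first space over $\cP_\nabla$. Let $\mathcal D(\cP_\nabla)$ be the fibre of the third space over $\cP_\nabla^\C$. These are the spaces of curvings and of holomorphic structures.

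\begin{theorem}\label{th:stage}
The spaces $\mathcal A(\cP_\nabla)$ and $\mathcal D(\cP_\nabla)$ are sets, and the first is a torsor for $\Omega_\R^j$. The rule $(B,\omega_j)\mapsto B-i\omega_j$ defines a bijection
\[
\frac{\{(B,\omega_j)\in\mathcal A(\cP_\nabla)\times E_j^j:\ H_B-i\,d\omega_j+R_j\in F^{p_j}\}}{\Omega_\R^j\cap F^{p_j}}\longrightarrow\mathcal D(\cP_\nabla),
\]
where $H_B$ is the curvature of $B$. If $p_j\geq\mu_j$, the denominator is zero.
\end{theorem}
\begin{proof}
Let $S\subset S'$ be subcomplexes containing $c$, with $S'/S$ zero in degrees below $j$. The map $L(S)\to L(S')$ is a base change of $N(S)\to N(S')$, so we compute the fibre of the latter over a vertex $H$. Translation by $H$ and Lemma \ref{lem:linear}(3) show that $N(S')\to Z^{j+1}(S'/S)$ is a Kan fibration. Its strict fibre over $0$ is $N(S)$. The fibre that we want is thus the space of paths from $[H]$ to $0$. By Lemma \ref{lem:linear}(2), this is
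\[
\{\beta\in((S'/S)\otimes\Omega_\bullet)^j:[H]+d\beta=0\}.
\]
For degree reasons, $\beta$ is a function on the simplex with values in $(S'/S)^j$. The equation forces it to be constant.

Now let $H$ be the vertex underlying $\cP_\nabla$. We obtain $\mathcal A(\cP_\nabla)=\Omega_\R^j$, where $b\in\Omega_\R^j$ has curvature $H+db$, and
\[
\mathcal D(\cP_\nabla)=\{\beta\in\Omega_\C^j/F^{p_j}\Omega^j:\ H+R_j+d\beta\in F^{p_j}\}.
\]
The map in the statement is $(b,\omega_j)\mapsto[b-i\omega_j]$. It commutes with translation by real forms, so it does not depend on the choice of $H$. By \eqref{eq:split}, it maps $\Omega_\R^j\times E_j^j$ onto $\Omega_\C^j/F^{p_j}\Omega^j$, with kernel $(\Omega_\R^j\cap F^{p_j})\times0$. It also matches the two equations. Finally, a real form in $F^{p_j}$ has components of type $(a,b)$ with $a,b\geq p_j$. So it vanishes if its degree is less than $2p_j$.
\end{proof}

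This agrees with the construction in Theorem \ref{th:chern}. The two paths used are homotopic through the two-parameter family $H_B+\mathsf h\,c_j(F_A,\mathbf H)-i\,d(t\omega_j)$. In the situation of Remark \ref{rk:TD}, the cases $p_2=1$ and $p_2=2$ are the two parts of \cite[Theorem 5.7]{TD}.

\begin{definition}
Let $p\geq\mu$ and $\mathcal E\in B\cG^{(p)}(X)$, with truncations $\mathcal E_j$. A \emph{Hermitian metric} on $\mathcal E$ is a sequence $(h_1,\dots,h_n)$, defined recursively together with its \emph{Chern connection}.
\begin{enumerate}
\item $h_1$ is a reduction of $\mathcal E_1$ to $K$, with its classical Chern connection.
\item Let $(y,\omega)$ be the Chern connection of $(h_1,\dots,h_{j-1})$. Then $h_j$ is a point $\cP_\nabla\in L(y,\Omega_\R^{\geq j})$ with an isomorphism between $\cP_\nabla^\C$ and the image of $\mathcal E_j$. This makes $\mathcal E_j$ an element of $\mathcal D(\cP_\nabla)$. We extend the Chern connection by the corresponding pair $(B,\omega_j)$.
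\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:metric}
Let $p\geq\mu$ be admissible. Every $\mathcal E\in B\cG^{(p)}(X)$ has a Hermitian metric. The Chern connection gives an equivalence from the $\infty$-groupoid of such bundles with Hermitian metric to $\mathcal I^p(X)$.
\end{corollary}
\begin{proof}
By Theorem \ref{th:stage}, the space of integrable extensions of $(y,\omega)$ to stage $j$ maps by an equivalence to
\[
L(y,\Omega_\R^{\geq j})\times_{L(y^\omega,F^{p_j}+\Omega_\C^{\geq j})}L(y^\omega,F^{p_j}),
\]
since the map is a bijection on fibres over the first factor. This fibre product is the space of pairs $(\mathcal E_j,h_j)$. The equivalence follows by induction on $j$. Existence then follows from Corollary \ref{cor:exist}.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

For the 2-groups of Remark \ref{rk:TD}, \cite[Corollary 5.11]{TD} says that Theorem \ref{th:chern} holds at level $\mu$ with flat isomorphisms as the only morphisms. We determine when this remains true.

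\begin{proposition}\label{prop:rigid}
If $T_j$ is finite for all $j\geq3$, then every simplex of $\Ch^{\mu,\mu}(P)$ is constant, so $\mathcal I^\mu(X)\simeq\mathcal C^{\mu,\mu}(X)$. Otherwise, for some $X$, the map $\mathcal I^\mu(X)\to\mathcal C^{\mu,\mu}(X)$ is not injective on isomorphism classes.
\end{proposition}
\begin{proof}
In the first case only stage $2$ carries forms, and $R_2=0$. We have $\omega_2\in\Omega_\R^{1,1}\otimes\Omega_k^0$ and $H_2=H'+H''$, with $H'\in\Omega_\R^3\otimes\Omega_k^0$ and $H''\in\Omega_\R^2\otimes\Omega_k^1$. Write $d_\Delta$ for the differential along the simplex. By \eqref{eq:int}, $H''-i\,d_\Delta\omega_2$ has type $(2,0)$ along $X$. Hence $H''=0$ and $d_\Delta\omega_2=0$. The Bianchi identity then gives $d_\Delta H'=0$.

In the second case, let $j\geq3$ be the largest index with $\ft_j\neq0$. Put $r=\mu_j$ and $X=\C^r$. Take the trivial $K$-bundle and connection, with all forms below stage $j$ equal to zero. Since $j-1\geq r$, the degree $j-1$ part of $E_j$ is nonzero. It consists of the real forms of type $(r-1,r-1)$ if $j$ is odd, and of type $(r-1,r-2)+(r-2,r-1)$ if $j$ is even. For such a form $u$, write $i\,du=-b+f+ie$ according to \eqref{eq:split}, and put
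\[
H_j=d(tb),\qquad\omega_j=dt\wedge u+te.
\]
Then $H_j-i\,d\omega_j=d(tf)$. So this is a $1$-simplex of $\Ch^{\mu,\mu}(P)$ from $(0,0)$ to $(db,e)$. For odd $j$ we may take $b=-d^cu$, and for even $j$ we have $e=(du)^{r-1,r-1}$. In both cases $u$ can be chosen so that $(db,e)\neq(0,0)$. As $X$ is contractible, the path lifts to $\mathcal C^{\mu,\mu}(X)$. Its endpoints are not related by a flat isomorphism preserving $\omega$.
\end{proof}

We turn to the choice of level. Suppose that $p_j<\mu_j$, $\ft_j\neq0$ and $\dim_\C X\geq j$. Then the denominator in Theorem \ref{th:stage} is nonzero, so the compatible curving is not unique. In the other direction there is the following obstruction, which does not refer to a model.

\begin{proposition}
Let $n=2k-2\geq2$ and let $K$ be connected. Let $B\cK\to BK$ be the $B^nU(1)$-torsor defined by a non-torsion class $\kappa\in H^{2k}(BK,\mathbb Z)$. If $r>\mu_n=k$, then neither $B\cK\to BK$ nor $B\cG\to BG$ is induced by a $B^nT_n(r)$-torsor.
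\end{proposition}
\begin{proof}
In either case, such a torsor would give a smooth complex one over $BK$. The image of $\kappa$ in $H^{2k}(BK,\C^\delta)$ would then come from $H^{2k}(BK,\Omega_\C^{\geq r})$. By Bott's theorem \cite{Bott}, $H^a(BK,\Omega^b)=0$ for $a\neq b$. So this group vanishes for $r>k$, a contradiction.
\end{proof}

Taking $r=n\geq4$ shows that the lifts without curving in Theorem \ref{th:stage} cannot in general be defined independently of the lower connection. This is why our Hermitian metrics are recursive.

\subsection{Examples}

We take $p=\mu$ throughout.

\begin{proposition}\label{prop:simple}
Suppose that no monomial of any $c_j$ contains two generators of odd degree. This holds, for example, whenever $n\leq3$. Then an enhanced connection is integrable if and only if
\[
F_A^{0,2}=0,\qquad H_{2k-1}\in\Omega^{k,k},\qquad H_{2k}=d^c\omega_{2k}
\]
at all stages.
\end{proposition}
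\begin{proof}
Odd generators have degree at least $3$, which gives the claim about $n\leq3$. We argue by induction on $j$. We also show that, for a solution and odd $j=2k-1$, the form $\mathbf H_j$ has type $(k,k)$ for all $s$. Note that it has no $ds$-component, since $\omega_j=0$.

If $j=2k$, then $c_j$ contains no odd generator, so $R_j=0$. We have $d^c\omega_j-i\,d\omega_j=-2i\partial\omega_j\in F^{k+1}$, and $F^{k+1}$ contains no nonzero real $(2k+1)$-form. So the equation is $H_j=d^c\omega_j$.

If $j=2k-1$, each monomial of $c_j(F_A,\mathbf H)$ has exactly one odd factor $\mathbf H_l$. Its $ds$-component is obtained by replacing that factor by $-i\omega_l$, and so has type $(k,k)$ by induction. Thus the last term of \eqref{eq:flow} has type $(k,k)$. The equation becomes $H_j\in F^k$, which for a real form means type $(k,k)$.
\end{proof}

\begin{example}
The Fivebrane 6-group of \cite{FSSt} has $K=\mathrm{Spin}(m)$ and $T_2=T_6=U(1)$, with classes $\frac12p_1$ and $\frac16p_2$; here $p_1,p_2$ denote Pontryagin classes. The algebra $\cM_5$ has a single odd generator, so Proposition \ref{prop:simple} applies. A holomorphic bundle with holomorphic connective structure and Hermitian metric therefore determines real forms $\omega_2\in\Omega^{1,1}$ and $\omega_6\in\Omega^{3,3}$ with
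\[
dd^c\omega_2=\tfrac12p_1(F_A),\qquad dd^c\omega_6=\tfrac16p_2(F_A).
\]
\end{example}

\begin{example}
Let $K=O(2k)$, $k\geq2$, act on $T_{2k-2}=U(1)$ through the determinant, and take the twisted Euler class. This extension is not central. The Chern connection yields a real $(k-1,k-1)$-form $\omega$, with values in the orientation line of the bundle, such that $dd^c\omega=\operatorname{Pf}(F_A/2\pi)$.
\end{example}

\begin{example}\label{ex:nonlinear}
Let $K=T_3=1$, $T_2=U(1)^2$ and $T_4=U(1)$, and let $\kappa_4$ be the product of the two generators of $H^3(Y_2,\mathbb Z)$. Write $H_2=(H',H'')$ and $\omega_2=(\alpha,\beta)$, so that $dH_4=H'\wedge H''$. The equations at stage $2$ are $H'=d^c\alpha$ and $H''=d^c\beta$. Formula \eqref{eq:flow} gives
\[
R_4=-i(\alpha\wedge d^c\beta-\beta\wedge d^c\alpha)-\tfrac12(\alpha\wedge d\beta-\beta\wedge d\alpha).
\]
Modulo $F^3$, this equals $\frac12(\alpha\wedge d\beta-\beta\wedge d\alpha)$. The last integrability equation and the Bianchi identity become
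\begin{align*}
H_4&=d^c\omega_4-\tfrac12(\alpha\wedge d\beta-\beta\wedge d\alpha),\\
dd^c\omega_4&=d\alpha\wedge d\beta+d^c\alpha\wedge d^c\beta.
\end{align*}
The nonlinear term cannot be dropped. The equation $H_4=d^c\omega_4$ would force $d^c\alpha\wedge d^c\beta$ to have type $(3,3)$, and hence $\partial\alpha\wedge\partial\beta=0$. This fails for the pluriclosed forms $\alpha=i\operatorname{Re}(z_1)\,dz_2\wedge d\bar z_2$ and $\beta=i\operatorname{Re}(z_3)\,dz_4\wedge d\bar z_4$ on $\C^4$. Yet every holomorphic bundle of stage $2$ over $\C^4$ lifts to stage $4$, since $H^5(\C^4,T_4(3))=0$.
\end{example}

\appendix
\section{Polynomial forms on simplices}\label{ap}

The real polynomial forms on the standard simplices form a simplicial cdga $\Omega_\bullet$. Each $\Omega_k$ has cohomology $\R$, and each simplicial vector space $\Omega_\bullet^i$ is contractible \cite[Lemma 10.7]{FHT}. For a non-negatively graded complex $C$ of real vector spaces, let $Z^m(C)$ be the simplicial vector space of closed elements of degree $m$ in $C\otimes\Omega_\bullet$.

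\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item $Z^m(C)$ is naturally equivalent to the Dold--Kan space of $\tau_{\leq0}(C[m])$. In particular, $\pi_iZ^m(C)=H^{m-i}(C)$.
\item Let $D\subset C$ be a graded subspace with $C=D+dD$, for instance $D=C$. Then $d:(D\otimes\Omega_\bullet)^{m-1}\to Z^m(C)$ is a Kan fibration with contractible total space.
\item A surjective map of complexes $C\to C'$ induces a Kan fibration $Z^m(C)\to Z^m(C')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is standard. The equivalence is given by integration over the faces of a simplex; see the abelian case of \cite{Getzler}. Since $H^m(C\otimes\Omega_k)=H^m(C)$, the component of zero in $Z^m(C)$ consists of the exact elements.

A homomorphism of simplicial abelian groups is a Kan fibration if its image contains the component of zero. This gives (3). In (2), the total space is a sum of copies of the $\Omega_\bullet^i$, so it is contractible. The Leibniz rule gives $C\otimes\Omega_k=D\otimes\Omega_k+d(D\otimes\Omega_k)$. Applying $d$, we see that the image contains every exact element.
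\end{proof}

\begin{thebibliography}{99}
\bibitem{Bott} R. Bott, \emph{On the Chern--Weil homomorphism and the continuous cohomology of Lie groups}, Adv. Math. 11 (1973).
\bibitem{BG} A. K. Bousfield, V. K. A. M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).
\bibitem{Bry} J.-L. Brylinski, \emph{Gerbes on complex reductive Lie groups}, arXiv:math/0002158.
\bibitem{BMNS} S. Bunk, L. M\"uller, J. Nuiten, R. J. Szabo, \emph{Symmetries and higher-form connections in derived differential geometry}, arXiv:2602.03441.
\bibitem{BNV} U. Bunke, T. Nikolaus, M. V\"olkl, \emph{Differential cohomology theories as sheaves of spectra}, J. Homotopy Relat. Struct. 11 (2016).
\bibitem{Burgos} J. I. Burgos, \emph{Arithmetic Chow rings and Deligne--Beilinson cohomology}, J. Algebraic Geom. 6 (1997).
\bibitem{Chat} D. S. Chatterjee, \emph{On the construction of abelian gerbs}, Ph.D. thesis, Cambridge, 1998.
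\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.
\bibitem{FSS} D. Fiorenza, H. Sati, U. Schreiber, \emph{The character map in (twisted differential) non-abelian cohomology}, arXiv:2009.11909.
\bibitem{FSSt} D. Fiorenza, U. Schreiber, J. Stasheff, \emph{\v Cech cocycles for differential characteristic classes}, Adv. Theor. Math. Phys. 16 (2012).
\bibitem{Gajer} P. Gajer, \emph{Geometry of Deligne cohomology}, Invent. Math. 127 (1997).
\bibitem{GRT} M. Garcia-Fernandez, R. Rubio, C. Tipler, \emph{Gauge theory for string algebroids}, J. Differential Geom. (2024), arXiv:2004.11399.
\bibitem{Getzler} E. Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. 170 (2009).
\bibitem{Gualt} M. Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math. Phys. 331 (2014).
\bibitem{Hao} N. Hao, \emph{D-bar spark theory and Deligne cohomology}, arXiv:0808.1741.
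\bibitem{HL} F. R. Harvey, H. B. Lawson, \emph{D-bar sparks}, arXiv:math/0512247.
\bibitem{HQ} M. J. Hopkins, G. Quick, \emph{Hodge filtered complex bordism}, J. Topol. 8 (2015).
\bibitem{HS} M. J. Hopkins, I. M. Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. 70 (2005).
\bibitem{Lurie} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem{NSS} T. Nikolaus, U. Schreiber, D. Stevenson, \emph{Principal $\infty$-bundles: general theory}, J. Homotopy Relat. Struct. 10 (2015).
\bibitem{ScPr} C. Schommer-Pries, \emph{Central extensions of smooth 2-groups and a finite-dimensional string 2-group}, Geom. Topol. 15 (2011).
\bibitem{Singer} I. M. Singer, \emph{The geometric interpretation of a special connection}, Pacific J. Math. 9 (1959).
\bibitem{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).
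\bibitem{TD} R. Tellez-Dominguez, \emph{Chern correspondence for higher principal bundles}, arXiv:2310.12738.
\bibitem{TDthesis} R. Tellez-Dominguez, \emph{Moduli of higher connections and holomorphic 2-bundles}, Ph.D. thesis, Madrid, 2025.
\bibitem{Upm} M. Upmeier, \emph{The canonical 2-gerbe of a holomorphic vector bundle}, arXiv:1601.04819.
\bibitem{Wal} K. Waldorf, \emph{Adjusted connections on non-abelian bundle gerbes}, arXiv:2604.24513.
\end{thebibliography}

\end{document}
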